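\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Floodlight Quantum Key Distribution: Finite-Key Security Against Coherent Attacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Floodlight quantum key distribution (FL-QKD) reaches high secret-key rates (SKRs) by phase keying many optical modes at once. Its published rates are asymptotic, and its demonstrations assume a frequency-domain collective attack. We show that this assumption cannot be dropped for the demonstrated protocol: an intercept-and-resend attack passes its coincidence monitor and leaves no secret key. We then replace the monitor and prove composable, finite-key security against all attacks, for any phase-shift-keying alphabet and with no photon-number cutoff. The proof rests on an exact formula for the protocol's phase error. For the parameters of the first FL-QKD experiment [Phys.\,Rev.\,A {\bf 95}, 012332 (2017)], $10^{12}$ symbols, and secrecy parameter $10^{-10}$, we calculate a 59\,Mbit/s SKR at 10\,dB loss. That experiment's asymptotic collective-attack rate was 55\,Mbit/s at $1\sigma$ confidence and 34\,Mbit/s at $5\sigma$. At 10\,Gbaud we obtain 2.3\,Gbit/s with binary keying and 5.2\,Gbit/s with soft-decoded quaternary keying, above the asymptotic predictions of 2.0\,Gbit/s for binary and 4.5\,Gbit/s for 32-ary keying.
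\end{abstract}

\maketitle

Loss limits the key that quantum key distribution (QKD) can extract from an optical mode: a channel of transmissivity $\kappa$ yields at most $-\log_2(1-\kappa)$ bits per mode \cite{PLOB}. Floodlight QKD (FL-QKD) \cite{Zhuang2016} obtains a high secret-key efficiency (SKE), in bits per channel use, by spreading each symbol over many modes. At 10\,dB loss, Zhang \emph{et al.}\ reported 0.55 bits per use and a 55\,Mbit/s secret-key rate (SKR) \cite{Zhang2017}, and later 1.3\,Gbit/s \cite{Zhang2018}. Theory predicts 2.0\,Gbit/s for 10\,Gbaud binary phase-shift keying (BPSK) \cite{Zhuang2016} and 4.5\,Gbit/s for 32-ary keying \cite{HighOrder}. These figures were derived for infinitely long sessions and for an eavesdropper (Eve) who treats every frequency mode independently and identically.

Stronger security has been only partly established. Zhuang \emph{et al.}\ \cite{Framework} bounded Eve's coherent-attack information in terms of the photon number that Bob receives and his field's correlation with Alice's, but only asymptotically. The Gaussian de Finetti reduction \cite{Leverrier} supports finite-key proofs for one-way protocols that heterodyne every mode \cite{CV2026}. It also covers a variant of FL-QKD that encodes by Gaussian displacements \cite{Ghorai}, but phase keying breaks the symmetry it needs. To our knowledge, no finite-key proof has been given for phase-keyed FL-QKD.

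In this Letter we give one. We first show that the demonstrated channel monitor can be fooled completely. We then specify a monitor that samples the two quantities used in Ref.~\cite{Framework}, and derive an explicit key length that is secure against every attack. This includes adaptive attacks, in which Eve feeds Bob's earlier outputs back into his terminal. At the BPSK operating points of Refs.~\cite{Zhuang2016,Zhang2017}, our bound on Eve's information is tighter than the earlier one by more than the finite-key penalty.

Key generation is unchanged. In each of $n$ rounds, Alice sends $M$ modes of amplified spontaneous emission (ASE) with $N_S$ photons per mode, and keeps a bright copy as her reference. Bob draws $x$ uniformly from $\{0,\dots,K-1\}$, shifts the phase of all $M$ modes by $2\pi x/K$, amplifies them, and returns them for homodyne reception. His terminal has net gain $G$ and emits $N_B\ge G$ noise photons per mode. We write $\eta=G/N_B$.

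In Refs.~\cite{Zhang2017,Zhang2018}, Alice mixes heralded photons into the ASE, and the fraction $f_E$ of Bob's light that comes from Eve is inferred from singles and coincidence rates. Reference~\cite{Zhuang2016} asked whether an intercept-and-resend attack could imitate those rates. Reference~\cite{Zhang2017} argued that Eve would have to resend Fock states, which carry no phase. The rates, however, depend only on Bob's conditional \emph{mean} flux. Eve can therefore count half of Alice's light and answer each click with a weak coherent pulse whose phase she knows. She reads Bob's symbol from the returned pulses and writes it on the other half of Alice's light. The monitor reports $f_E=0$, Alice's error rate in the setting of Ref.~\cite{Zhang2017} does not rise, and no secret key remains \cite{SM}.

Our monitor has no photon-pair source. Bob keeps his tap and photon counter, which registers on average $\xi$ photons for each photon that passes. Let $k$ be its total count for the session. With probability $p$, Bob uses a round for testing. He then picks at random one of $M/L$ disjoint bands of $L$ modes, heterodynes it to get $y\in\mathbb C^L$, and announces the band. Alice measures that band of her stored reference to get $z\in\mathbb C^L$, normalized to unit variance per mode. The two measurements have combined efficiency $\zeta$. Test round $i$ receives the score $t_i=2\mu\,{\rm Re}(z^\dagger y)$, where $\mu$ is a small constant. The test receivers need only a fraction $L/M$ of the optical bandwidth.

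Our analysis counts phase errors \cite{Koashi}. Purify Alice's source with idler modes $\hat a_m$. Because $N_B\ge G$, Bob's terminal is equivalent to a loss $\eta$, whose output modes we call $\hat b_m$, followed by heterodyne detection and re-emission. For $0<\tau<1$, define the modes
\begin{equation}
\hat c_m=\frac{\hat b_m-\tau\hat a_m^\dagger}{\sqrt{1-\tau^2}},\qquad
\hat d_m=\frac{\hat a_m-\tau\hat b_m^\dagger}{\sqrt{1-\tau^2}},
\label{cd}
\end{equation}
with total photon numbers $n_c$ and $n_d$. After a displacement of the idlers that Eve cannot observe, the variable $J$ conjugate to Bob's symbol obeys, for \emph{every} input state,
\begin{equation}
J\equiv n_c-{\rm Binomial}(n_d,\tau^2)\pmod K .
\label{J}
\end{equation}
When $\tau$ is matched to the channel, $n_c$ essentially counts the photons that Eve injected and $n_d$ those lost on the way. Both are quadratic in the fields, so the monitor can estimate them.

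To state the key length, fix $p,\tau\in(0,1)$ and $u,v,\mu,r>0$ with $2r\mu\le1$. Give phase error $j\in\{0,\dots,K-1\}$ the cost $\phi(j)=\min\{uj,v(K-j)\}$. Let $\phi_*=\max_j\phi(j)$, $Z=\sum_j2^{-\phi(j)}$, and $w=(u+v\tau^2)/(1-\tau^2)$. Define
\begin{align}
\lambda&=\frac{p\mu L}{(1-p)w\tau M}\sqrt{\frac{\zeta}{\eta(N_S+1)}},\label{lambda}\\
\nu_A&=(1-p)\lambda\tau^2M[w(N_S+1)+vN_S]\nonumber\\
&\quad+(p/r)\,2^Le^{-r/2},\\
\nu_B&=(1-p)\lambda\eta(w-v\tau^2)+2r\mu^2pL/M,
\end{align}
and require $\nu_B<\xi$. With $(x)_+=\max\{x,0\}$, the monitor's output is
\begin{align}
\Phi=(\lambda^{-1}+\phi_*)\Big[&-k\ln(1-\nu_B/\xi)-\sum_{\rm tests}\ln(1+t_i)_+\nonumber\\
&+n\nu_A+2\ln(4/\epsilon)\Big].
\label{Phi}
\end{align}
Alice and Bob abort unless $\Phi\le\Phi_0$ and there are at least $n_0$ key rounds, where $\Phi_0$ and $n_0$ are fixed beforehand. Bob's first $n_0$ symbols form the raw key. He sends $\ell_{\rm EC}$ bits for error correction and verification, and both parties hash to $\ell$ bits. Our main result \cite{SM} is that \emph{the final key is $\epsilon$-secret against every attack whenever}
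\begin{equation}
\ell\le n_0\log_2(K/Z)-\Phi_0-\ell_{\rm EC}-2\log_2(1/\epsilon).
\label{key}
\end{equation}

Security needs no channel model, but predicting a rate does. Suppose that a fraction $\kappa$ of Alice's light gets past Bob's tap, together with thermal light that makes up a fraction $f_E$ of the total. These are the statistics of the optimum collective attack of Ref.~\cite{Zhuang2016}. Put $s=\eta\kappa MN_S$ and $\tau^2=s/[M(N_S+1)]$. The two terms in Eq.~(\ref{J}) then have means
\begin{align}
e_+&=\frac{sf_E}{(1-f_E)(1-\tau^2)},\nonumber\\
e_-&=\tau^2\Big(MN_S-\frac{s}{1-f_E}+e_+\Big).
\label{epm}
\end{align}
For BPSK with $e_++e_-<1/2$, the SKE given by Eq.~(\ref{key}) approaches
\begin{equation}
\beta I_{AB}-h(e_++e_-)
\label{asym}
\end{equation}
in long sessions. Here $h$ is the binary entropy, $I_{AB}$ is Alice and Bob's Shannon information, and $\beta$ is their reconciliation efficiency.

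At the operating point of Ref.~\cite{Zhang2017}, Eq.~(\ref{asym}) gives 0.61 bits per use instead of 0.55. The gain arises because the earlier Gaussian bound ignores the fact that all $M$ modes carry the same symbol. That bound charges about 18 bits per unit of $e_+$ at this point, whereas Eq.~(\ref{asym}) charges about 5. The difference grows with bandwidth. As $M\to\infty$ at fixed $s$ and $f_E>0$, the Gaussian bound certifies no key at all. Ours tends to $h(e_+)$, which an explicit attack attains to leading order \cite{SM}.

\begin{table}[t]
\begin{tabular}{|l|l|l|l|}
\hline
Symbol rate & Format & Earlier SKR & Eq.~(\ref{key})\\
\hline\hline
100\,Mbaud & BPSK & 55\,Mbit/s \cite{Zhang2017} & 59\,Mbit/s\\
100\,Mbaud & QPSK & --- & 102\,Mbit/s\\
10\,Gbaud & BPSK & 2.0\,Gbit/s \cite{Zhuang2016} & 2.3\,Gbit/s\\
10\,Gbaud & QPSK & 4.5\,Gbit/s \cite{HighOrder} & 5.2\,Gbit/s\\
\hline
\end{tabular}
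\caption{\label{rates}SKRs at 10\,dB loss. Earlier values are asymptotic, and the last of them is for 32-ary keying. Ours are calculated for $n=10^{12}$ and $\epsilon=10^{-10}$ and hold against all attacks. QPSK: quaternary phase-shift keying.}
\end{table}

Table~\ref{rates} lists finite-key rates. Sessions last $10^4$\,s at 100\,Mbaud, less than the monitoring time in Ref.~\cite{Zhang2017}, and 100\,s at 10\,Gbaud. The BPSK rows use the same hard decisions, $\beta$, and $f_E$ as the earlier work, so their gains come from the new bound on Eve. The last row owes its margin to soft decisions, which Ref.~\cite{HighOrder} did not use.

In conclusion, FL-QKD with coincidence monitoring alone is insecure against general attacks, but with a sampled correlation test it is composably secure at finite block length. Its calculated rates exceed those previously obtained under weaker security criteria.

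These rates have not been measured, and the new monitor has experimental costs. It needs mutually phase-referenced test receivers and a freshly chosen 10\,GHz band for each test, $10^6$ times per second in our slower example and $2\times10^8$ in the faster one. It also needs calibration: a 0.1\% safety margin on $\zeta/\xi$ costs about as much as adding 0.1\% to $f_E$. Table~\ref{rates} assumes that such margins and the test receivers' phase noise fit within the stated $f_E$. Whether a calibration-free monitor can give the same security remains open.

\begin{widetext}
\section{Supplemental Material}

\subsection{Protocol details}

We assume an authenticated classical channel, private random numbers, and the following trusted devices.

\emph{Source.} In each round Alice emits a coherent state $|\alpha\rangle$, where $\alpha\in\mathbb C^M$ has independent circular Gaussian entries of mean square $N_S$. Rounds are independent, and her reference depends only on $\alpha$ and local noise. This describes flat-spectrum ASE divided on a beam splitter. She reveals nothing about her key-round measurements except whether verification succeeded.

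\emph{Counter.} Bob's filters admit only the $M$ modes of each round. His tap and detector are equivalent to a loss, which we give to Eve, followed by a beam splitter that sends a fraction $\xi/(1+\xi)$ to an ideal photon counter. A real counter must abort the session if it is overloaded.

\emph{Key rounds.} After the phase shift, each mode passes through a phase-insensitive Gaussian channel that maps $|\alpha\rangle$ to a thermal state of $N_B\ge G$ photons displaced by $\sqrt G\alpha$. The same map results from applying loss $\eta=G/N_B$, heterodyning with outcome $y$, and emitting $|\sqrt{N_B}\,y\rangle$. A channel is determined by its action on coherent states, so the two are identical. Bob's output can therefore be prepared from the classical vector
\begin{equation}
y'=e^{i\theta_x}y,\qquad\theta_x=2\pi x/K,
\end{equation}
and we give $y'$ to Eve.

\emph{Test rounds.} Eve does not learn the round type or the band until her light has entered Bob's terminal. Bob heterodynes the band with efficiency $\zeta_B$, in units where the vacuum gives $\mathbb E|y_m|^2=1$, and returns no light. Alice obtains $z_m=\sqrt{\zeta_A/N_S}\,\alpha_m$ plus independent circular Gaussian noise of variance $1-\zeta_A$. We set $\zeta=\zeta_A\zeta_B$. A phase offset between the two test receivers counts as part of Eve's channel.

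\emph{Postprocessing.} Bob's $\ell_{\rm EC}$ bits include a two-universal hash of $\lceil\log_2(1/\epsilon)\rceil$ bits, and Alice aborts if her corrected string fails to match it. The probability of accepting unequal keys is thus at most $\epsilon$. Privacy amplification also uses a two-universal hash.

Eve may hold all of Alice's light from the start. She may prepare each of Bob's inputs by an arbitrary operation on everything she holds, including his earlier outputs and all earlier monitor data. Let $\rho^{\rm acc}_{SE}$ be the subnormalized state of Bob's final key $S$ and Eve's systems when the protocol does not abort. The key is $\epsilon$-secret if $\frac12\|\rho^{\rm acc}_{SE}-2^{-\ell}I_S\otimes\rho^{\rm acc}_E\|_1\le\epsilon$. Together with correctness, this gives composable security with parameter $2\epsilon$.

\subsection{Attack on the coincidence monitor}

In the linear-response regime assumed in Refs.~\cite{Zhuang2016,Zhang2017}, Bob's singles rate and his aligned and shifted coincidence rates are sums of terms $\langle\hat n_{B,m}\hat O\rangle$. Here $\hat n_{B,m}$ counts the photons he receives in temporal mode $m$, and $\hat O$ is the identity or an observable of Alice's heralding beam. A pure-loss channel gives $\langle\hat n_{B,m}\hat O\rangle=\kappa\langle\hat n_{S,m}\hat O\rangle$, where $\hat n_{S,m}$ counts Alice's transmitted photons.

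Eve splits Alice's light 50:50, stores one half, and counts $k_m$ photons in mode $m$ of the other. She sends Bob a coherent state of amplitude $\sqrt{2\kappa k_m}\,e^{i\varphi_m}$ in that mode, choosing $\varphi_m$ at random. Then $\langle\hat n_{B,m}\hat O\rangle=2\kappa\langle k_m\hat O\rangle=\kappa\langle\hat n_{S,m}\hat O\rangle$. All monitored rates take their pure-loss values, so the inferred $f_E$ is zero.

Eve homodynes Bob's output in the mode she prepared. For BPSK her error probability is $F(s_E)$, where $F(x)=Q(\sqrt{2x})$, $Q$ is the standard normal tail function, $s_E=2\kappa Gk_E/(N_B+1/2)$, and $k_E=\sum_mk_m$. In Ref.~\cite{Zhang2017}, $M=2\times10^4$, $N_S=0.01$, $\kappa=0.1$, $G=0.29\times3800$, and $N_B=9700$. Thus $k_E$ is negative binomial with mean 100 and variance 100.5, and $s_E$ has mean 2.272 and variance below 0.052. The function $F''(x)=e^{-x}[1+1/(2x)]/(2\sqrt{\pi x})$ is decreasing, and $F''(s_E)<0.123$ for $k_E\ge50$. Also $\Pr(k_E<50)\le2^{50}\,\mathbb E\,2^{-k_E}=2^{50}(1.0025)^{-M}<10^{-6}$. Taylor's theorem gives
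\begin{equation}
\mathbb E\,F(s_E)\le F(2.272)+\tfrac12(0.123)(0.052)+10^{-6}<0.020 .
\end{equation}
Without an attack, Alice's error probability is $Q(\sqrt{2\times0.9\times2.272})=0.0216$.

Eve now writes her decision on the stored light, amplifies it with gain equal to the output noise brightness, and sends it to Alice at the expected power. This signal has $s=100$, so Alice reads Eve's decision with negligible error. Eve can add random flips to match 0.0216. Given Eve's classical record, Alice's data are independent of Bob's, so no public discussion can produce a secret key \cite{Maurer}. The attack is not frequency-domain collective, and it does not contradict the proof in Ref.~\cite{Zhuang2016}.

\subsection{Security analysis}

\emph{Step 1: an equivalent protocol.} Replace each source mode by half of a two-mode squeezed vacuum \cite{Grosshans}. Heterodyning the idler with outcome $a_m$ prepares $\alpha_m=\sqrt{N_S/(N_S+1)}\,a_m^*$. In a test round Alice does this at once. In a key round she postpones it, together with her reception of the returned light, until error correction.

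For a key round, let $A$ denote the idlers and $B$ the modes after the loss $\eta$. Define an isometry $V$ from $AB$ to $A$-valued functions on $\mathbb C^M$, with measure $d^{2M}y/\pi^M$, and unitaries $\mathcal R_\theta$ on those functions:
\begin{equation}
(V\psi)(y)=\hat D_A(-\tau y^*)\,{}_B\langle y|\psi\rangle,\qquad(\mathcal R_\theta f)(y)=f(e^{-i\theta}y).
\end{equation}
Here $\hat D$ is the displacement operator. Replace the key round by the isometry $K^{-1/2}\sum_x|x\rangle_X\otimes\mathcal R_{\theta_x}V$, followed by a measurement of the function's argument, which is $y'$. Measuring $X$ in the basis $|x\rangle$ reproduces the real round, except that $A$ is displaced by an amount fixed by $x$ and $y'$. That displacement can be undone after $X$ is measured, using a retained copy of $y'$. It is a twisting in the sense of Ref.~\cite{Twist}.

The phase error $J$ is the outcome of measuring $X$ in the basis $|\tilde j\rangle=K^{-1/2}\sum_xe^{ij\theta_x}|x\rangle$ instead. Because $K^{-1}\sum_xe^{-ij\theta_x}\mathcal R_{\theta_x}$ is a projector, outcome $j$ has the measurement operator
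\begin{equation}
\hat\Pi_j=\frac1K\sum_xe^{-ij\theta_x}\,V^\dagger\mathcal R_{\theta_x}V .
\label{Pi}
\end{equation}

\emph{Step 2: the phase error.} Write $\hat n_a,\hat n_b,\hat n_c,\hat n_d$ for photon numbers summed over the round's $M$ modes. We claim that
\begin{equation}
V^\dagger\mathcal R_\theta V=e^{i\theta\hat n_c}\,\big(1-\tau^2+\tau^2e^{-i\theta}\big)^{\hat n_d}.
\label{identity}
\end{equation}
Both sides factor over modes, so take $M=1$ and put $\bar\tau=\sqrt{1-\tau^2}$. For $q=(q_1,q_2)\in\mathbb C^2$ let
\begin{equation}
|q\rangle=\bar\tau\exp\!\big(-\tau q_1q_2+\bar\tau q_1\hat b^\dagger+\bar\tau q_2\hat a^\dagger+\tau\hat a^\dagger\hat b^\dagger\big)|0,0\rangle .
\end{equation}
By Eq.~(\ref{cd}), $\hat c|q\rangle=q_1|q\rangle$ and $\hat d|q\rangle=q_2|q\rangle$. The relation $\hat D(\gamma)e^{\gamma'\hat a^\dagger}|0\rangle=e^{-|\gamma|^2/2-\gamma^*\gamma'}e^{(\gamma+\gamma')\hat a^\dagger}|0\rangle$, with $\gamma=-\tau y^*$ and $\gamma'=\bar\tau q_2+\tau y^*$, gives
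\begin{equation}
(V|q\rangle)(y)=\bar\tau\exp\!\big(-\tau q_1q_2-\bar\tau^2|y|^2/2+\bar\tau q_1y^*+\tau\bar\tau q_2y\big)\,e^{\bar\tau q_2\hat a^\dagger}|0\rangle .
\end{equation}
The integral $\bar\tau^2\int(d^2y/\pi)\,e^{-\bar\tau^2|y|^2+\bar\tau(\gamma_1y+\gamma_2y^*)}=e^{\gamma_1\gamma_2}$ then yields
\begin{align}
\langle q'|V^\dagger\mathcal R_\theta V|q\rangle
&=\exp\!\big[(q_1'^*+\tau e^{-i\theta}q_2)(e^{i\theta}q_1+\tau q_2'^*)+\bar\tau^2q_2'^*q_2-\tau q_1q_2-\tau q_1'^*q_2'^*\big]\nonumber\\
&=\exp\!\big[e^{i\theta}q_1'^*q_1+(1-\tau^2+\tau^2e^{-i\theta})\,q_2'^*q_2\big].
\end{align}
Setting $\theta=0$ and $q'=0$ shows that $|q\rangle$ has unit overlap with the normalized vacuum of $\hat c$ and $\hat d$. Hence $|q\rangle$ is $e^{q_1\hat c^\dagger+q_2\hat d^\dagger}$ applied to that vacuum, and the last line is the matrix element of the right side of Eq.~(\ref{identity}). These vectors span a dense subspace and both operators are bounded, which proves the claim.

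The right side of Eq.~(\ref{identity}) is the characteristic function of $n_c-{\rm Binomial}(n_d,\tau^2)$, so Eq.~(\ref{Pi}) gives Eq.~(\ref{J}). For integers $j_\pm\ge0$, the cost of $(j_+-j_-)\bmod K$ is at most $uj_++vj_-$. Let $\hat C=\sum_m(\hat a_m\hat b_m+\hat a_m^\dagger\hat b_m^\dagger)$. Equation~(\ref{cd}) implies
\begin{equation}
(1-\tau^2)\hat n_c=\hat n_b+\tau^2(\hat n_a+M)-\tau\hat C,\qquad\hat n_d=\hat n_c+\hat n_a-\hat n_b,
\label{numbers}
\end{equation}
and therefore
\begin{equation}
\sum_j\phi(j)\hat\Pi_j\le u\hat n_c+v\tau^2\hat n_d=(w-v\tau^2)\hat n_b+\tau^2[(w+v)\hat n_a+wM]-w\tau\hat C .
\label{cost}
\end{equation}
Such inequalities are meant as quadratic forms on vectors of finite photon number. In Steps 3 and 4, $\hat b_m$ denotes the modes just after Bob's tap. Referring Eq.~(\ref{cost}) to those modes replaces $\hat n_b$ by $\eta\hat n_b$ and $\hat C$ by $\sqrt\eta\,\hat C$.

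\emph{Step 3: the test.} For a function $f$ of a test round's outcomes, let $[f]$ be the operator whose expectation in any input state is the mean of $f$, including the average over bands. The mean of a heterodyne outcome is the mean of the annihilation operator, so
\begin{equation}
[t]=\mu\,\frac LM\sqrt{\frac{\zeta}{N_S+1}}\;\hat C .
\end{equation}
We have $(1+t)_+\le1+t+(|t|-1)_+$ and $|t|\le|z|^2/(2r)+2r\mu^2|y|^2$. Since $2r^2\mu^2\le1/2$,
\begin{equation}
(|t|-1)_+\le\frac{(|z|^2-r)_+}{2r}+2r\mu^2\,(|y|^2-r)_+ .
\end{equation}
Let $\Gamma_l$ be a sum of $l$ independent unit-mean exponential variables, and let $\vartheta=\mathbb E(\Gamma_L-r)_+$. From $(x)_+\le e^{x/2}$ we get $\vartheta\le2^Le^{-r/2}$. An ideal heterodyne measurement of $|y|^2$ on $L$ modes depends only on their total photon number $l$, and its outcome is distributed as $\Gamma_{L+l}$. Moreover $\mathbb E(\Gamma_{L+l}-r)_+\le\vartheta+l$. Inefficiency only removes photons, so $[(|y|^2-r)_+]\le\vartheta+(L/M)\hat n_b$. The operator $\hat T=[(|z|^2-r)_+]$ is positive and acts on $A$ alone. Its mean in the idlers' initial thermal state is $\vartheta$, because $z$ is then standard Gaussian. Altogether,
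\begin{equation}
[(1+t)_+]\le1+\mu\,\frac LM\sqrt{\frac{\zeta}{N_S+1}}\;\hat C+2r\mu^2\Big(\frac LM\hat n_b+\vartheta\Big)+\frac{\hat T}{2r}.
\label{test}
\end{equation}

\emph{Step 4: one round.} Suppose that $J$ is measured in every key round. Give a key round the weight $1+\lambda\phi(J)$ and a test round the weight $(1+t)_+$. Average Eqs.~(\ref{cost}) and (\ref{test}) over the round type. By Eq.~(\ref{lambda}) the terms in $\hat C$ cancel, so the operator for the mean weight is at most
\begin{equation}
1+\nu_B\hat n_b+\hat\Lambda\le(1+\nu_B)^{\hat n_b}(1+\hat\Lambda),\qquad
\hat\Lambda=(1-p)\lambda\tau^2[(w+v)\hat n_a+wM]+p\Big(\frac{\hat T}{2r}+2r\mu^2\vartheta\Big).
\end{equation}
Here $\hat\Lambda\ge0$ acts only on the round's idlers, and its thermal mean is at most $\nu_A$.

Now multiply the weight of round $i$ by $(1-\nu_B/\xi)^{k_i}$, where $k_i$ is that round's count. Each photon arriving at the tap is either counted or passed on. The product $(1-\nu_B/\xi)^{k_i}(1+\nu_B)^{\hat n_b}$ therefore receives from each photon the factor
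\begin{equation}
\frac{\xi}{1+\xi}\Big(1-\frac{\nu_B}\xi\Big)+\frac{1+\nu_B}{1+\xi}=1 .
\label{counter}
\end{equation}
Thus the operator $\hat\Omega_i$ for the mean of the full weight, acting on the idlers and on the light that Eve supplies, satisfies
\begin{equation}
\hat\Omega_i\le(1+\hat\Lambda_i)\otimes I .
\label{round}
\end{equation}
The right side does not involve Eve's light, which is why no photon-number cutoff is needed. To extend Eq.~(\ref{round}) beyond vectors of finite photon number, cap the weights at a constant, so that $\hat\Omega_i$ is bounded. Since $\hat\Lambda_i$ is bounded by a multiple of $\hat n_a+1$, the inequality then holds by continuity for all states with finite mean idler energy. Monotone convergence removes the cap in Step 5.

\emph{Step 5: all rounds.} We multiply weights as in quantum probability estimation \cite{QPE}, using the fixed idler marginal in the spirit of Ref.~\cite{MEAT}. Let $\rho^{(i)}$ be the global state after round $i$, with each classical history multiplied by the product of its weights so far. Put $m_i={\rm tr}[\rho^{(i)}\prod_{l>i}(1+\hat\Lambda_l)]$. Eve's operations preserve trace and do not act on the idlers, so they leave $m_i$ unchanged. Round $i$ acts only on its own idlers and input, so Eq.~(\ref{round}) gives $m_i\le m_{i-1}$. The idlers start in a product thermal state. The mean of the product of all weights is therefore $m_n\le m_0\le(1+\nu_A)^n\le e^{n\nu_A}$.

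We have $\ln(1+\lambda\phi)\ge\phi/(\lambda^{-1}+\phi_*)$. By Eq.~(\ref{Phi}), the event $\sum_i\phi(J_i)>\Phi$ then forces the product of the weights to exceed $e^{n\nu_A}(4/\epsilon)^2$. Markov's inequality gives
\begin{equation}
\Pr\Big[\sum_{\rm key\ rounds}\phi(J_i)>\Phi\Big]\le(\epsilon/4)^2 .
\label{markov}
\end{equation}
Nothing acts on a register $X$ after its round, so this also holds if the $J_i$ are measured after the last round.

\emph{Step 6: the key.} Let $\rho$ be the subnormalized state after the last round, given that $\Phi\le\Phi_0$ and that there are $n_0$ key registers, still unmeasured. Let $\mathcal S$ be the set of strings $(j_1,\dots,j_{n_0})$ of total cost at most $\Phi_0$. Summing $2^{\Phi_0-\sum_i\phi(j_i)}$ over all strings shows that $|\mathcal S|\le2^{\Phi_0}Z^{n_0}$. Let $P$ project the key registers onto the conjugate-basis states labeled by $\mathcal S$, and put $\rho'=P\rho P$. By Eq.~(\ref{markov}), $P$ changes a purification of $\rho$ by at most $\epsilon/4$ in norm, so $\frac12\|\rho-\rho'\|_1\le\epsilon/4$.

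By the Cauchy--Schwarz inequality, $\rho'$ is at most $|\mathcal S|$ times its dephased version in the conjugate basis \cite{BoumanFehr}. For every raw key $\mathbf x$, Eve's unnormalized conditional state therefore satisfies
\begin{equation}
\rho_E'^{\,\mathbf x}\le|\mathcal S|\,K^{-n_0}\rho'_E .
\label{dom}
\end{equation}
Now run the rest of the protocol on $\rho'$. Undoing the displacements and making Alice's measurements does not act on $E$. Keeping only the branch in which verification succeeds can only decrease the left side of Eq.~(\ref{dom}). Bob's message takes at most $2^{\ell_{\rm EC}}$ values. The joint state of the raw key and Eve's side information is thus at most $2^{-H}I\otimes\sigma$ for some state $\sigma$, with
\begin{equation}
H=n_0\log_2(K/Z)-\Phi_0-\ell_{\rm EC}.
\end{equation}
The leftover-hash lemma \cite{LHL}, which holds for subnormalized states and infinite-dimensional side information, says that two-universal hashing of such a state to $\ell$ bits gives a key within trace distance $\frac12\,2^{(\ell-H)/2}$ of ideal. Under Eq.~(\ref{key}) this is at most $\epsilon/2$. Replacing $\rho'$ by $\rho$ moves the real and ideal states by at most $\epsilon/4$ each. The key is therefore $\epsilon$-secret, which completes the proof.

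One-sided knowledge of the monitor efficiencies suffices. If the true $\xi$ exceeds the value used, the factor in Eq.~(\ref{counter}) is below one, and dark counts only lower the weights further. If the true $\zeta$ is below the value used, run the proof with the smaller $\tau$ that restores Eq.~(\ref{lambda}) at the same $\lambda$. Both $\nu_A$ and $\nu_B$ then decrease, so the original values remain valid.

\subsection{Comparison with the Gaussian bound}

In the optimum collective attack of Refs.~\cite{Zhuang2016,Zhang2017}, Eve injects halves of two-mode squeezed vacua of brightness $N_E=\kappa N_Sf_E/[(1-\kappa)(1-f_E)]$. Before being capped at one bit, the Gaussian bound equals $M$ times the mutual information, at a fixed symbol, between a returned mode and Eve's stored modes. Let $N_{BA}$ be the brightness of the returned light. Heterodyning a returned mode leaves Eve's idler in a displaced thermal state whose occupation is lower than $N_E$ by $x_E=G(1-\kappa)N_E(N_E+1)/(N_{BA}+1)$. Let $g(N)$ be the entropy of a thermal state with $N$ photons. By data processing and the concavity of $g$, the uncapped bound is at least
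\begin{equation}
M[g(N_E)-g(N_E-x_E)]\ge Mx_E\log_2(1+1/N_E).
\end{equation}
In Ref.~\cite{Zhang2017}, $Mx_E\approx e_+$ and $N_E=3\times10^{-6}$, which gives the 18 bits quoted in the Letter. As $M\to\infty$ at fixed $s$ and $f_E>0$, we have $N_E\to0$, $e_-\to0$, and $Mx_E\to e'=e_+N_B/(N_B+1)$. The Gaussian bound then reaches its cap, while ours tends to $h(e_+)$.

The same heterodyne measurement, which is the conversion of correlation to displacement of Ref.~\cite{Shi}, gives a lower bound on Eve's information. Its outcome is independent of Bob's bit. Given that outcome, the bit sets the sign of the displacement of one collective idler mode, whose state tends to $|\pm\sqrt{e'}\rangle$. Eve's Holevo information in the limit is therefore at least $h[(1-e^{-2e'})/2]$. This agrees with $h(e_+)$ to leading order for $e_+\ll1$ and $N_B\gg1$.

\subsection{Secret-key rates at finite block length}

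For the channel model in the Letter, the modes after the loss $\eta$ have $\langle\hat n_b\rangle=s/(1-f_E)$, $\tau\langle\hat C\rangle=2s$, and $\tau^2\langle\hat n_a+M\rangle=s$. Equation~(\ref{numbers}) then gives Eq.~(\ref{epm}). Write the bracket in Eq.~(\ref{Phi}) as $n(1-p)\lambda(ue_++ve_-)+\Delta$, and let $N_{\rm in}=\kappa N_S/(1-f_E)$. For the parameters below, all $|t_i|\le0.01$ except with probability under $10^{-50}$. We may then use $-\ln(1+t)\le-t+0.51t^2$, along with $-\ln(1-x)\le x+x^2$ for $x=\nu_B/\xi$. These bound $\Delta$ by a sum of independent per-round terms whose mean is
\begin{equation}
\bar\Delta=0.51\,np\,\mathbb E t^2+2r\mu^2npLN_{\rm in}+\frac{n\nu_B^2MN_{\rm in}}{\xi}+\frac{np}{r}\,2^Le^{-r/2}+2\ln\frac4\epsilon ,
\label{Delta}
\end{equation}
where $\mathbb E t^2\le2\mu^2L[1+2(1+L\zeta)N_{\rm in}]$.

Choose $\Phi_0$ so that the test passes when $\Delta\le\Delta_0$, and take $\ell_{\rm EC}=n_0(\log_2K-\beta I_{AB})+\lceil\log_2(1/\epsilon)\rceil$. With $n_0$ just below $(1-p)n$, Eq.~(\ref{key}) becomes
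\begin{equation}
\frac\ell n\simeq(1-p)(\beta I_{AB}-\chi-\delta),\qquad
\chi=\log_2Z+ue_++ve_-,\qquad
\delta=\frac{\Delta_0\,w}{np\mu L}\sqrt{\frac{\eta sM}{\zeta}} .
\label{ske}
\end{equation}
As $n\to\infty$, the choices $p=\mu=n^{-1/3}$, $r=2L+2\ln n$, and $\Delta_0=(\ln n)^2$ send $\delta$ and the abort probability to zero. For $K=2$ and $u=v=\log_2[(e_++e_-)^{-1}-1]$ we have $\chi=h(e_++e_-)$, which gives Eq.~(\ref{asym}).

All our examples use $n=10^{12}$, $\epsilon=10^{-10}$, $n_0=(1-p)n-10^6$, $\beta=0.94$, $\zeta=0.5$, and $\xi=10^{-3}$. The terms dropped in Eq.~(\ref{ske}) are then below $10^{-5}$. The remaining parameters are as follows, where $\eta_A$ accounts for imperfections in Alice's receiver.
\begin{itemize}
\item At 100\,Mbaud we follow Ref.~\cite{Zhang2017}: $M=2\times10^4$, $\kappa=0.1$, $\eta=0.1136$, $\eta_A=0.9$, and $f_E=0.27\%$. That $f_E$ was the experiment's $1\sigma$ upper bound. We take it as the true level and pay for statistical uncertainty in addition. The monitor has $L=100$, $p=0.01$, $\mu=7\times10^{-6}$, and $r=200$.
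\item At 10\,Gbaud we follow Ref.~\cite{Zhuang2016}: $M=200$, $\eta=1$, $f_E=1\%$, and $\kappa=0.1\times0.99^2$, which allows for the injection and a 1\% tap. We take $\eta_A=0.98$ to cover the shot noise and source-intensity noise in the receiver statistics of Ref.~\cite{HighOrder}. The monitor has $L=1$, $p=0.02$, $\mu=5\times10^{-5}$, and $r=50$.
\end{itemize}
In all four cases the five terms of Eq.~(\ref{Delta}) are at most 57.7, 29.5, 2.6, 0.1, and 48.9, so $\bar\Delta<139$. The standard deviation is below 12. We set $\Delta_0=200$, more than five standard deviations above the mean. This margin affects only how often an honest session aborts.

As in the earlier work, we model Alice's homodyne output as Gaussian. Hard decisions give $I_{AB}=1-h[Q(\sqrt{2\eta_As})]$ for BPSK and $I_{AB}=2-2h[Q(\sqrt{\eta_As})]$ for QPSK. The last row uses soft decisions. There each quadrature is a binary-input Gaussian channel with signal-to-noise ratio $\eta_As=1.056$. That channel's capacity reaches $1/2$ at a noise standard deviation of 0.979 \cite{Richardson}, i.e., at a ratio of 1.044, so $I_{AB}\ge1$. Table~\ref{details} lists the terms of Eq.~(\ref{ske}). Tightening $\epsilon$ to $10^{-20}$ adds 46 to $\Delta_0$ and lowers each SKE by less than 0.006.

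\begin{table}[h]
\begin{tabular}{|l|c|c|c|c|c|c|c|c|c|c|}
\hline
Symbol rate & $K$ & $N_S$ & $s$ & $e_+$ & $e_-$ & $(u,v)$ & $\beta I_{AB}$ & $\chi$ & $\delta$ & $\ell/n$\\
\hline\hline
100\,Mbaud & 2 & 0.010 & 2.272 & 0.00615 & 0.02224 & $(5,5)$ & 0.7988 & 0.1864 & 0.0145 & 0.592\\
100\,Mbaud & 4 & 0.015 & 3.408 & 0.00923 & 0.04980 & $(6,4.3)$ & 1.4250 & 0.3657 & 0.0213 & 1.028\\
10\,Gbaud & 2 & 0.045 & 0.882 & 0.00895 & 0.03426 & $(4.3,4.3)$ & 0.5165 & 0.2572 & 0.0163 & 0.238\\
10\,Gbaud & 4 & 0.055 & 1.078 & 0.01095 & 0.05070 & $(6,4.3)$ & 0.9400 & 0.3799 & 0.0251 & 0.524\\
\hline
\end{tabular}
\caption{\label{details}Finite-key SKEs. Multiplying $\ell/n$ by the symbol rate and rounding down gives Table~\ref{rates}.}
\end{table}
\end{widetext}

\begin{thebibliography}{99}
\bibitem{PLOB} S. Pirandola, R. Laurenza, C. Ottaviani, and L. Banchi, Nat. Commun. {\bf 8}, 15043 (2017).
\bibitem{Zhuang2016} Q. Zhuang, Z. Zhang, J. Dove, F. N. C. Wong, and J. H. Shapiro, Phys. Rev. A {\bf 94}, 012322 (2016).
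\bibitem{Zhang2017} Z. Zhang, Q. Zhuang, F. N. C. Wong, and J. H. Shapiro, Phys. Rev. A {\bf 95}, 012332 (2017); arXiv:1607.00457.
\bibitem{Zhang2018} Z. Zhang, C. Chen, Q. Zhuang, F. N. C. Wong, and J. H. Shapiro, Quantum Sci. Technol. {\bf 3}, 025007 (2018).
\bibitem{HighOrder} Q. Zhuang, Z. Zhang, and J. H. Shapiro, Phys. Rev. A {\bf 98}, 012323 (2018).
\bibitem{Framework} Q. Zhuang, Z. Zhang, N. L\"utkenhaus, and J. H. Shapiro, Phys. Rev. A {\bf 98}, 032332 (2018); Q. Zhuang, Z. Zhang, and J. H. Shapiro, arXiv:1704.08169.
\bibitem{Leverrier} A. Leverrier, Phys. Rev. Lett. {\bf 118}, 200501 (2017).
\bibitem{CV2026} \emph{Finite-key security of Gaussian-modulated CVQKD without active symmetrisation}, arXiv:2612.19372.
\bibitem{Ghorai} S. Ghorai, E. Diamanti, and A. Leverrier, Phys. Rev. A {\bf 99}, 012311 (2019).
\bibitem{SM} See the Supplemental Material for the device assumptions, proofs, and rate calculations.
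\bibitem{Koashi} M. Koashi, New J. Phys. {\bf 11}, 045018 (2009). Phase-error operator inequalities were applied to one-way binary-modulated continuous-variable QKD by T. Matsuura, K. Maeda, T. Sasaki, and M. Koashi, Nat. Commun. {\bf 12}, 252 (2021), and by S. Yamano \emph{et al.}, arXiv:2208.11983.
\bibitem{Maurer} U. M. Maurer, IEEE Trans. Inf. Theory {\bf 39}, 733 (1993).
\bibitem{Grosshans} F. Grosshans, N. J. Cerf, J. Wenger, R. Tualle-Brouri, and P. Grangier, Quantum Inf. Comput. {\bf 3}, 535 (2003).
\bibitem{Twist} K. Horodecki, M. Horodecki, P. Horodecki, and J. Oppenheim, Phys. Rev. Lett. {\bf 94}, 160502 (2005).
\bibitem{QPE} Y. Zhang, H. Fu, and E. Knill, Phys. Rev. Research {\bf 2}, 013016 (2020).
\bibitem{MEAT} A. Arqand and E. Y.-Z. Tan, arXiv:2502.02563.
\bibitem{BoumanFehr} This step follows N. J. Bouman and S. Fehr, in \emph{Advances in Cryptology, CRYPTO 2010} (Springer, 2010), p.~724.
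\bibitem{LHL} M. Tomamichel, C. Schaffner, A. Smith, and R. Renner, IEEE Trans. Inf. Theory {\bf 57}, 5524 (2011); M. Berta, F. Furrer, and V. B. Scholz, J. Math. Phys. {\bf 57}, 015213 (2016).
\bibitem{Shi} H. Shi, B. Zhang, and Q. Zhuang, arXiv:2207.06609.
\bibitem{Richardson} T. J. Richardson, M. A. Shokrollahi, and R. L. Urbanke, IEEE Trans. Inf. Theory {\bf 47}, 619 (2001).
\end{thebibliography}

\end{document}
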